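# Gauge Covariance of the Gap Equation: Why No Algebraic Vertex Restores It

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a quark–gluon vertex constrained by longitudinal and transverse Slavnov–Taylor identities, the computed quark condensate still varies by about 7% with the gauge. We prove that no vertex of this kind can give exact gauge independence as an identity in the coupling and the quark mass. For every vertex that obeys the Slavnov–Taylor identity, has the correct free limit, is local in the quark momenta and is mass independent in the ultraviolet, the condensate depends on the covariant gauge function. If the vertex is linear in the quark dressing functions, this dependence is unbounded. For a constant gauge parameter, every rational vertex violates the Landau–Khalatnikov–Fradkin transformation at two loops for generic gluon input, because it lacks the two-quark threshold.

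## 1. Gauge Symmetry: What a Vertex Can and Cannot Restore

The mass that a quark acquires from its gluon cloud is described by a propagator, and the propagator changes with the gauge. Its trace at coincident points, the quark condensate, must not. In an Abelian theory this follows from the Landau–Khalatnikov–Fradkin transformation (LKFT) [1], and Ref. [2] extends the argument to SU(N). A truncated gap equation need not inherit the property.

The usual remedy is to improve the vertex. Ball and Chiu [3] solved the Ward–Takahashi identity in terms of the dressing functions $A$ and $B$ at the two fermion momenta. Transverse terms built from the same functions were then chosen to secure multiplicative renormalizability [4], covariance of the massless propagator [5], or a gauge-independent critical coupling [6–8]. A vertex of this type was derived for QCD from transverse Slavnov–Taylor identities (STI) [9].

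Lessa et al. [10] and El-Bennich [11] tested that vertex with lattice propagators in $R_\xi$ gauges. According to Ref. [11], the rainbow truncation fails clearly, whereas with the full vertex the condensate changes by only about 7% between Landau and Feynman gauge. This leaves open whether better transverse form factors could remove the remainder.

The closest analytic work is by Jia and Pennington [12]. They derived a covariance condition for vertices linear in the spectral functions and showed that the gauge technique violates it; see also Ref. [13]. Other vertices have been compared numerically with the LKFT [14]. Burden and Tjiang [15] noted that covariance can be imposed by definition if the vertex is transformed separately to each gauge. To our knowledge, no earlier result excludes the whole class of vertices that depend on $A$ and $B$ at the fermion momenta.

We prove two such results. Theorem 1 concerns the condensate itself, with a momentum-dependent gauge parameter [1,16]. Theorem 2 concerns the propagator at constant $\xi$. Both hold for arbitrary values of the transverse coefficients. The tools are standard ones: wave packets, averaging over fast oscillations and analytic continuation.

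## 2. Quark Gap Equation: Gauge Functions and Vertex Classes

We work in Euclidean space with $k=p+q$, $\int_q=\int d^4q/(2\pi)^4$ and $P_{\mu\nu}=\delta_{\mu\nu}-q_\mu q_\nu/q^2$. The gap equation for $S^{-1}=i\gamma\cdot p\,A+B$ is

$$
S^{-1}(p)=i\gamma\cdot p+m+g^2C_F\int_q\Big[P_{\mu\nu}\Delta(q^2)+\xi\frac{q_\mu q_\nu}{q^4}\Big]\gamma_\mu S(k)\Gamma_\nu(k,p).\tag{1}
$$

We use the STI in the form adopted in Refs. [9–11], with ghost dressing $G(q^2)$ and quark–ghost form factor $X_0(q^2)$:

$$
\Gamma_\nu=GX_0\,\hat\Gamma_\nu,\qquad iq\cdot\hat\Gamma=S^{-1}(k)-S^{-1}(p).\tag{2}
$$

The gauge sector then enters through two kernels,

$$
D=g^2C_F\,GX_0\,\Delta,\qquad W=g^2C_F\,GX_0\,\xi/q^4 ,
$$

and all freedom in the vertex resides in

$$
T[S](p)=\int_qD(q^2)\,P_{\mu\nu}\gamma_\mu S(k)\hat\Gamma_\nu(k,p)S(p).\tag{3}
$$

Multiply Eq. (1) on the right by $S(p)$. By Eq. (2), the longitudinal term becomes $i\int_qW\,\gamma\cdot q\,S(k)$. In coordinate space this is $(\gamma\cdot\partial\varphi)S$, with $\varphi(x)=\int_qW(1-e^{iq\cdot x})$. Setting $f=e^{-\varphi}$ and $S=f\hat S$, we obtain

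$$
(\gamma\cdot\partial+m)\hat S+f^{-1}T[f\hat S]=\delta(x).\tag{4}
$$

The LKFT states that $\hat S$ is independent of $W$. In the exact Abelian theory this holds for every $D$ and every function $\xi(q^2)$ [1,16].

We vary $W$ at fixed $D$. In QCD the gauge dependence of $\Delta$, $G$ and $X_0$ carries a factor $C_A$. Our test therefore isolates the colour structures $C_F^n$, which must be gauge independent by themselves in any ansatz written for a general gauge group.

We take $D$ integrable and supported in $|q|\le\Lambda$. A cutoff on the gluon momentum respects Eq. (2) and the LKFT. We assume

$$
d_1\equiv\int_qq^2D(q^2)\neq0,\tag{5}
$$

which holds for every nonzero $D\ge0$.

A covariant function is written as $u(p)=-i\gamma\cdot\hat p\,u_1(\rho)+u_2(\rho)$, with $\rho=|p|$, and is identified with the column $(u_1,u_2)$. Let $\|u\|_\rho$ be the largest modulus of $u$ and its derivatives up to third order in the shell $\big||k|-\rho\big|\le2\Lambda$. Let $S_m$ be the free propagator of mass $m>0$. Primes on $T$ denote functional derivatives at $S_m$.

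*Quasi-local vertices.* These satisfy Eq. (2), make $T$ independent of $W$ at fixed $S$, and obey three conditions.

**(A) Free limit.** $\hat\Gamma_\nu=\gamma_\nu$ when $S=S_m$, for every $m>0$.

**(B) Locality.** For $n=1,2,3$,

$$
\big|T^{(n)}[u^1,\dots,u^n](p)\big|\le w(\rho)\prod_i\|u^i\|_\rho ,
$$

where $w$ is locally square integrable in $d^4p$ and polynomially bounded at large $\rho$.

**(C) Ultraviolet limit.** For large $\rho$,

$$
T'[u](\rho)=\int_qD\Big[\alpha\,u(\rho)+\beta\,\frac{u(|k|)-u(\rho)}{|k|-\rho}\Big].\tag{6}
$$

Here $\alpha$ and $\beta$ are bounded real $2\times2$ matrices depending on $\rho$, $|q|$, $z=\hat p\cdot\hat q$ and $m$. As $\rho\to\infty$ they converge almost everywhere to limits $\alpha_\infty,\beta_\infty$ that do not depend on $m$.

For one statement we also need a bound on the remainder $Q[u]=T[S_m+u]-T[S_m]-T'[u]$.

**(D)** $|Q[u](p)|\le C(1+\rho)\|u\|_\rho^2$ whenever $\sup_\rho(1+\rho)\|u\|_\rho$ is small enough.

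*Rational vertices.* These satisfy Eq. (2), reduce to $\gamma_\nu$ at lowest order, and may depend explicitly on $g^2\xi$. Expand the trace of the expression multiplying $D$ in Eq. (3) to first order in $A-1$, $B-m$ and the explicit $g^2\xi$. Average over angles and let $p\to0$.

**(R)** The result is a linear combination of $1$, $g^2\xi$, and the values and finitely many derivatives of $A-1$ and $B-m$ at $0$ and $q^2$. Its coefficients are rational in $q^2$.

Appendix A verifies (A)–(D) and (R) for the Ball–Chiu vertex plus transverse terms linear in $A$ and $B$. This is the form used for the full STI vertex [9,11]. It also verifies (A)–(C) and (R) when the denominators contain mass functions, as in Refs. [4,7].

## 3. Gauge Dependence of the Condensate

Let $\varphi$ be smooth and radial, with compact support away from $x=0$. Then $W$ is a Schwartz function, on which no sign is imposed, and the change of gauge creates no ultraviolet divergence. Define

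$$
\langle u,v\rangle=\int_p\operatorname{tr}u(p)v(p)=\int d^4x\,\operatorname{tr}u(-x)v(x).
$$

To first order in $D$, Eq. (4) gives $\hat S=S_m-S_m*(f^{-1}T[fS_m])$. Since $-\langle\bar qq\rangle=N_c\operatorname{tr}S(x=0)$ and $f=1$ near the origin,

$$
\langle\bar qq\rangle_f-\langle\bar qq\rangle_{f=1}=N_c\,\mathcal C[f]+O(D^2),
$$

$$
\mathcal C[f]=\big\langle(f^{-1}-1)S_m,\,T[fS_m]\big\rangle+\big\langle S_m,\,T[fS_m]-T[S_m]\big\rangle.\tag{7}
$$

By (B), the terms of this expression through third order in $\varphi$ converge without a cutoff on $p$. Gauge independence as an identity in the coupling requires $\mathcal C\equiv0$.

**Theorem 1.** *Let the vertex be quasi-local and let $D$ satisfy Eq. (5). For all $m>0$ outside a discrete set:*

*(a) The condensate is gauge dependent. At least one of its terms of order $DW$, $DW^2$, $DW^3$ is nonzero.*

*(b) This remains true if $W$ is restricted to any prescribed shell $q_1<|q|<q_2$.*

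*(c) If (D) holds, then $\sup_f|\mathcal C[f]|=\infty$.*

The proof has two ingredients. On rapidly oscillating functions, $T'$ acts as multiplication by a mass-independent matrix. The one-loop self-energy, which (A) fixes, cannot be reproduced by any such matrix.

### Response to a wave packet

Write $r=|x|$ and identify $\gamma\cdot\hat x\,b_1(r)+b_2(r)$ with the column $b$.

**Lemma 1.** *Let $b$ be smooth with compact support in $(0,\infty)$, and let $u_\ell=e^{i\ell r}b$. For every $N$ and all $\ell\ge1$,*

$$
\|u_\ell\|_\rho\le C_N\,\ell^{-3/2}(1+|\rho-\ell|)^{-N}.\tag{8}
$$

*There is a smooth matrix $\Omega(r)$, independent of $m$ and $b$, such that $T'[u_\ell]-e^{i\ell r}\Omega b\to0$ in $L^2$ as $\ell\to\infty$.*

*Proof.* The momentum-space components of $u_\ell$ are

$$
u_{\ell,j}(\rho)=\frac{4\pi^2}{\rho}\int dr\,r^2J_{3-j}(\rho r)\,e^{i\ell r}b_j(r),\qquad j=1,2.
$$

For $\rho\le\ell/2$, the phase $\ell r-p\cdot x$ has gradient at least $\ell/2$. Integration by parts then gives $O(\ell^{-N})$. For $\rho\ge\ell/2$, insert the large-argument expansion of $J_n$ and integrate by parts in $r$. Momentum derivatives only insert powers of $x$. This proves Eq. (8).

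The leading term of the same expansion gives

$$
\ell^{3/2}u_\ell(\ell+s)\to(2\pi)^{3/2}E\,\tilde b(s),\qquad \tilde b(s)=\int dr\,r^{3/2}e^{-isr}b(r),
$$

where $E=\operatorname{diag}(e^{5\pi i/4},e^{3\pi i/4})$. The convergence is locally uniform in $s$, as is that of the first derivative.

In Eq. (6), $|k|-\rho\to\eta=|q|z$. Shifting $s$ by $\eta$ multiplies $b$ by $e^{-i\eta r}$. Hence $\ell^{3/2}T'[u_\ell](\ell+s)\to(2\pi)^{3/2}E\,\widetilde{\Omega b}(s)$, with

$$
\Omega(r)=E^{-1}\int_qD\Big[\alpha_\infty+\beta_\infty\frac{e^{-i\eta r}-1}{\eta}\Big]E .
$$

The rescaled transform of $e^{i\ell r}\Omega b$ has the same limit. Equation (8) and dominated convergence in the measure $\rho^3d\rho$ give convergence in $L^2$. The bounded range of $\rho$ where Eq. (6) is not assumed contributes $O(\ell^{-N})$ by (B). ∎

Let $\Omega_R=\operatorname{Re}\Omega$. For real $b$, Lemma 1 gives

$$
T'[b\cos\ell r]=\Omega_Rb\,\cos\ell r-(\operatorname{Im}\Omega)\,b\,\sin\ell r+o(1)\quad\text{in }L^2.\tag{9}
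$$

Below we pair this with even periodic functions of $\ell r$, so the sine term averages to zero. The quantity that survives is

$$
Y_m(r)=\operatorname{tr}\Big[S_m(-x)\big(T[S_m]-\Omega_RS_m\big)(x)\Big].\tag{10}
$$

### The one-loop obstruction

**Lemma 2.** *For each sufficiently small $r>0$, the function $m\mapsto Y_m(r)$ is real analytic on $(0,\infty)$ and not identically zero.*

*Proof.* Write $S_m=\gamma\cdot x\,S_v+S_s$ and $T[S_m]=\gamma\cdot x\,T_v+T_s$. With Bessel functions of argument $mr$,

$$
S_s=\frac{m^2K_1}{4\pi^2r},\qquad S_v=\frac{m^2K_0+2mK_1/r}{4\pi^2r^2}.
$$

Equation (10) becomes

$$
\tfrac14Y_m=S_sT_s-r^2S_vT_v-\big(c_0S_s^2+c_1S_sS_v+c_2S_v^2\big),\tag{11}
$$

where the $c_i(r)$ are independent of $m$.

By (A), $T[S_m]$ is the one-loop integral. Its part odd in the Dirac matrices has the numerator

$$
-im\,(2\gamma\cdot p_\perp-3\gamma\cdot q),\qquad p_{\perp\mu}=P_{\mu\nu}p_\nu .
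$$

Combine the denominators with a Feynman parameter $y$, and put $\epsilon=y(1-y)q^2$ and $\mu^2=m^2+\epsilon$. Using $\int_pe^{ip\cdot x}(p^2+\mu^2)^{-2}=K_0(\mu r)/8\pi^2$, we find

$$
\gamma\cdot x\,T_v=\frac{m}{8\pi^2}\int_qD\int_0^1dy\Big[\frac{2\gamma\cdot x_\perp}{r}\cos(yq\cdot x)\,\mu K_1(\mu r)+3\gamma\cdot q\,\sin(yq\cdot x)\,K_0(\mu r)\Big].\tag{12}
$$

Likewise, $T_s$ is an integral of $K_0(\mu r)$ and $\mu K_1(\mu r)$ with coefficients polynomial in $m^2$. Thus $T[S_m]$ is smooth for $x\ne0$, and $Y_m$ is analytic for $\operatorname{Re}m>0$.

The pair $\psi=(K_0(\mu r),\,\mu K_1(\mu r))$ satisfies

$$
\frac{\partial\psi}{\partial\mu^2}=-\frac r2\begin{pmatrix}0&\mu^{-2}\\1&0\end{pmatrix}\psi .
$$

Integrating from $m^2$ to $m^2+\epsilon$ gives $\psi(m^2+\epsilon)=U\psi(m^2)$. Since $\epsilon\le\Lambda^2/4$, the matrix $U$ is single valued and holomorphic in $m^2$ for $|m|>\Lambda/2$, including infinity. Its value there is

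$$
U_\infty=\begin{pmatrix}1&0\\-r\epsilon/2&1\end{pmatrix}.
$$

It follows that $T_v$ and $T_s$ are linear in $K_0(mr)$ and $K_1(mr)$, with coefficients single valued in $m$. The coefficient of $K_0(mr)$ in $T_v$ has the form $m\,a(m^2,r)$, and Eq. (12) gives

$$
\gamma\cdot x\,a(\infty,r)=\frac1{8\pi^2}\int_qD\int_0^1dy\,\big[3\gamma\cdot q\,\sin(yq\cdot x)-\epsilon\,\gamma\cdot x_\perp\cos(yq\cdot x)\big].
$$

The angular averages of $q_\mu q_\nu$ and $P_{\mu\nu}$ are $q^2\delta_{\mu\nu}/4$ and $3\delta_{\mu\nu}/4$. Therefore

$$
a(\infty,r)=\frac{d_1}{8\pi^2}\Big(\frac38-\frac18\Big)+O(r^2)=\frac{d_1}{32\pi^2}+O(r^2),\tag{13}
$$

which is nonzero for small $r$.

Suppose that $Y_m(r)$ vanishes identically in $m$ at such an $r$. Equation (11) is a quadratic form in $(K_0,K_1)$ with single-valued coefficients. After $n$ circuits around a large circle in the $m$ plane, its argument becomes

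$$
(K_0-2\pi inI_0,\;K_1+2\pi inI_1).
$$

These vectors are pairwise non-proportional, because $K_0I_1+K_1I_0=1/(mr)$. A binary quadratic form that vanishes on three distinct lines is zero. In particular, its $K_0^2$ coefficient vanishes:

$$
\frac{m^3a(m^2,r)}{4\pi^2}+\frac{c_2(r)\,m^4}{16\pi^4r^4}=0 .
$$

The first term is odd in $m$ and the second is even. Hence $a\equiv0$, contradicting Eq. (13). ∎

### Proof of Theorem 1

Fix a small $r$ as in Lemma 2, and exclude the discrete set of masses where $Y_m(r)=0$. For any other mass there is a compact interval $I\subset(0,\infty)$ on which $Y_m$ has one sign and $|Y_m|\ge c>0$. Let $\chi\ge0$ be smooth, nonzero and supported in $I$. We write $S$ for $S_m$.

*Part (a).* Take

$$
f=1+\sum_{j=1}^3\varepsilon_jh_j,\qquad h_j=\chi(r)\cos(j\ell r).
$$

The coefficient of $\varepsilon_1\varepsilon_2\varepsilon_3$ in Eq. (7) is

$$
\begin{aligned}
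&-6\langle h_1h_2h_3S,T[S]\rangle+2\sum\langle h_ih_jS,T'[h_kS]\rangle\\
&-\sum\langle h_kS,T''[h_iS,h_jS]\rangle+\langle S,T'''[h_1S,h_2S,h_3S]\rangle ,
\end{aligned}
$$

where each sum runs over the three cyclic permutations of $(1,2,3)$.

By Eq. (8), the functions $h_jS$ are concentrated near the distinct momenta $\ell$, $2\ell$ and $3\ell$. Condition (B) then makes the second line smaller than any inverse power of $\ell$.

In the first line, the mean of $\cos\theta\cos2\theta\cos3\theta$ is $1/4$. Equation (9) and the Riemann–Lebesgue lemma give

$$
\lim_{\ell\to\infty}\frac{\partial^3\mathcal C}{\partial\varepsilon_1\partial\varepsilon_2\partial\varepsilon_3}\bigg|_{\varepsilon=0}=-\frac32\int d^4x\,\chi^3\,Y_m\neq0.\tag{14}
$$

Since $f=e^{-\varphi}$, the terms of $\mathcal C$ of degrees one, two and three in $\varphi$ cannot all vanish.

*Part (b).* Let $X$ be the Banach space of radial $C^N$ functions for which $e^{-mr/4}\partial^\alpha\varphi$ vanishes at infinity for $|\alpha|\le N$, with the corresponding supremum norm. Let $X_0$ be the subspace whose derivatives of order less than $N$ vanish at the origin. It is closed and has finite codimension.

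If $\phi$ is a product of one, two or three elements of $X_0$, the derivatives of $\phi S$ up to order $N$ are integrable and decay exponentially. So $\|\phi S\|_\rho$ is bounded by $C(1+\rho)^{-N}$ times the product of their norms. For large $N$, condition (B) therefore makes the three terms of part (a) continuous on $X_0$.

Now consider the radial functions whose Fourier transform is smooth and supported in the given shell. They are dense in $X$. Indeed, a continuous functional annihilating them is an exponentially decaying radial distribution. Its Fourier transform is analytic and vanishes in the shell, so the functional is zero.

A dense subspace meets a closed subspace of finite codimension densely. The nonzero term of part (a) is therefore nonzero on one of these functions in $X_0$.

*Part (c).* Take $\chi<1$ and define

$$
h_\pm=\pm\chi\cos\ell r,\qquad f_\pm=1+h_\pm,\qquad \bar h_\pm=f_\pm^{-1}-1 .
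$$

By Eq. (8), condition (D) applies for large $\ell$. The terms $\langle S,T'[h_\pm S]\rangle$ cancel in the sum over signs, which leaves

$$
\mathcal C[f_+]+\mathcal C[f_-]=\sum_\pm\Big(\big\langle\bar h_\pm S,\,T[S]+T'[h_\pm S]\big\rangle+\langle\bar h_\pm S,Q[h_\pm S]\rangle+\langle S,Q[h_\pm S]\rangle\Big).
$$

Put $\lambda=(1-\chi^2)^{-1/2}$. The mean of $\bar h_\pm$ over a period is $\lambda-1$, and that of $\bar h_\pm h_\pm$ is $1-\lambda$. By Eq. (9), the first term tends to $\int d^4x\,(\lambda-1)Y_m$ for each sign.

The second term tends to zero, because (D) and Eq. (8) give $\|Q\|_{L^2}=O(\ell^{-1/2})$.

The third term is at most $C\int d^4p\,\|h_\pm S\|_\rho^2$. By the Sobolev inequality in $\rho$ and Plancherel's theorem, the upper limit of this integral is bounded by

$$
C\sum_{n\le4}\|r^nh_\pm S\|_{L^2}^2 .
$$

Since $|h_\pm|<1$, this is less than a constant $C_I$ that does not depend on $\chi$. Thus

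$$
\liminf_{\ell\to\infty}\big|\mathcal C[f_+]+\mathcal C[f_-]\big|\ge2c\int d^4x\,(\lambda-1)-2C_I.\tag{15}
$$

The right-hand side diverges as $\chi$ approaches one on a subinterval of $I$. ∎

The mechanism is visible in this last step. A rapidly varying gauge function multiplies the part $T[S]-\Omega_RS$ of the interaction by $\lambda$, which can be made arbitrarily large.

## 4. Constant Gauge Parameter: The Missing Threshold

We now keep $\xi$ constant and set $C_A=0$, so that $G=X_0=1$. Then

$$
\varphi=\nu\ln(c\,x^2),\qquad \nu=\frac{g^2C_F\,\xi}{16\pi^2},
$$

where $c$ is fixed by renormalization.

**Theorem 2.** *For every rational vertex and every $m>0$ there is a function $\mathcal E(q^2)$ with the following properties. It is meromorphic along $q^2>0$ and not identically zero. For smooth $D$ with compact support away from $q=0$ and from the poles of the vertex, the LKFT holds at order $g^4\xi$ only if*

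$$
\int_qD(q^2)\,\mathcal E(q^2)=0 .
$$

*Hence no rational vertex is covariant at two loops for all gluon propagators.*

*Proof.* At order $\nu D$, Eq. (4) is covariant only if

$$
\varphi\,T[S_m]=T'[\varphi S_m]-\nu\,\partial_\nu T[S_m],\tag{16}
$$

where $\partial_\nu$ acts on the explicit gauge dependence of the vertex. We compare the scalar parts at $p=0$.

Let $L=\ln(1+q^2/m^2)$, and let $\mathcal R$ be the set of functions $R_1+R_2L$ with $R_1,R_2$ real and rational in $q^2$. This set is closed under differentiation.

In momentum space,

$$
(\varphi u)(p)=\frac{\nu}{\pi^2}\int\frac{d^4l}{l^4}\,[u(p)-u(p+l)].
$$

The logarithmic divergence is absorbed in $c$, and changing $c$ adds only rational terms below. Put $a=l^2+m^2$ and $b=(l+q)^2+m^2$. With logarithmic divergences subtracted, the one-loop integrals

$$
J_n=\int\frac{d^4l}{(l^2)^n\,b},\qquad n=1,2,
$$

belong to $\mathcal R$. To see this, use the angular average $v$ of $1/b$ as integration variable. Then

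$$
l^2=\frac{1-(q^2+m^2)v}{v(1-q^2v)},
$$

and both integrands are rational in $v$.

Both components of $(\varphi S_m)(q)$ reduce to $J_1$, $J_2$ and rational terms. They therefore lie in $\nu\mathcal R$, and they are regular at $q^2=0$. By (R), the right-hand side of Eq. (16) is $\nu\int_qD\,F$ with $F\in\mathcal R$.

On the left-hand side we need the scalar part of the one-loop integrand at quark momentum $l$. With $k=l+q$, it is

$$
\frac{3m^2+k\cdot l+2(k\cdot q)(l\cdot q)/q^2}{ab}=\frac{2m^2-q^2}{ab}+\frac1{2a}+\frac1{2b}+\frac1{2q^2}\Big(\frac ab+\frac ba-2\Big).\tag{17}
$$

After integration with weight $1/l^4$, all terms but the first give elements of $\mathcal R$. In the first term we use

$$
\frac1{l^4a}=\frac1{m^2l^4}-\frac1{m^4l^2}+\frac1{m^4a}.
$$

This gives $J_2$, $J_1$ and the equal-mass bubble

$$
\int\frac{d^4l}{\pi^2ab}=\text{const}-\mathcal B(q^2),\qquad \mathcal B=\int_0^1dy\,\ln\Big[1+y(1-y)\frac{q^2}{m^2}\Big].
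$$

The difference between the two sides of Eq. (16) is thus $\nu\int_qD\,\mathcal E$, where

$$
\mathcal E(q^2)=\frac{2m^2-q^2}{m^4}\,\mathcal B(q^2)+R_1(q^2)+R_2(q^2)\,L .\tag{18}
$$

Only $R_1$ and $R_2$ depend on the vertex.

Suppose that $\mathcal E\equiv0$, and continue to $q^2+i0$ on the negative axis. For $-4m^2<q^2<-m^2$, $\mathcal B$ is real and $\operatorname{Im}L=\pi$. This forces $R_2\equiv0$. For $q^2<-4m^2$, the imaginary part of Eq. (18) is then

$$
\pi\,\frac{2m^2-q^2}{m^4}\sqrt{1+\frac{4m^2}{q^2}}\neq0,
$$

a contradiction. ∎

The branch point at $q^2=-4m^2$ is the threshold for the gluon to produce a quark pair. The LKFT requires it in the vertex, and a rational expression in the one-loop dressing functions cannot supply it.

## 5. Final Remarks

The comparison in Ref. [11] showed numerically that the rainbow truncation is not gauge covariant and that the STI vertex does much better. Our results show that this improvement cannot be completed within the same class of vertices. No choice of transverse coefficients makes the condensate independent of the gauge function, and for vertices linear in $A$ and $B$ there is no bound uniform over gauges. A small variation between Landau and Feynman gauge is therefore a property of that range of gauges.

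The theorems also identify what has to be given up. Without the free limit (A), covariance is easy to achieve. The straight-line choice

$$
S(k)\hat\Gamma_\nu S(p)=i\int_0^1dy\,(\partial_\nu S)(p+yq)
$$

obeys Eq. (2) and turns $T$ into multiplication by a function of $x$, but it gives the wrong one-loop self-energy. If the free limit is kept, an exactly covariant vertex must be nonlocal in the quark momentum, violate the ultraviolet condition (C), or depend explicitly on the gauge function, as in Ref. [15]. At constant $\xi$ it must contain the two-quark threshold.

Both theorems concern massive quarks and exclude gauge independence as an identity in the coupling. They do not exclude an accidental cancellation at one coupling, in the chiral limit, or between colour structures for one gauge group. Theorem 1 uses a momentum-dependent gauge parameter. Theorem 2 leaves room for tuning a vertex to a single gluon propagator. We make no claim about the size of the effect in the chiral limit or about $f_\pi$.

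## Appendix A

Let $t=k+p$, $\kappa^2=k^2+p^2$ and $\Delta_F=[F(k^2)-F(p^2)]/(k^2-p^2)$. Consider vertices obeying Eq. (2) of the form

$$
\hat\Gamma_\nu=\tfrac12[A(k^2)+A(p^2)]\gamma_\nu+c^A_\nu\Delta_A+c^B_\nu\Delta_B.\tag{A1}
$$

Assume that $c^A$ and $c^B$ are independent of $S$ and $m$, with $|c^A|\le C\kappa^2$ and $|c^B|\le C\kappa$. Assume also that $c^A/\rho^2$ and $c^B/\rho$ converge as $\rho\to\infty$ at fixed $q$ and $\hat p$.

The Ball–Chiu vertex has $c^A_\nu=\frac12t_\nu\,\gamma\cdot t$ and $c^B_\nu=-it_\nu$. In the basis $T^i_\nu$ of Ref. [11], transverse terms of the type used in Refs. [7–9] add arbitrary multiples of

$$
\begin{aligned}
c^A:&\quad \frac{T^2}{\kappa^2},\quad T^3,\quad\frac{\kappa^2\,T^6}{k^2-p^2},\quad T^8,\\
c^B:&\quad \frac{T^1}{\kappa^2},\quad\frac{T^1\sigma_{\alpha\beta}p_\alpha k_\beta}{k^2p^2},\quad T^5,\quad\frac{T^7}{\kappa^2}.
\end{aligned}
$$

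Since $|T^1|\le|q||k||p|$, all of these satisfy the assumptions directly, except for the term with $T^6_\nu=-\gamma_\nu(k^2-p^2)+t_\nu\,\gamma\cdot q$.

For that term, only the projections of $P_{\mu\nu}\gamma_\mu S(k)T^6_\nu$ on $1$ and $\gamma\cdot p$ survive the azimuthal integration. Both are divisible by $k^2-p^2$, because $p_\perp\cdot q=0$ and

$$
\tfrac14\operatorname{tr}[\gamma\cdot p\;\gamma\cdot p_\perp\,\gamma\cdot k\;\gamma\cdot q]=p_\perp^2\,(k^2-p^2).
$$

The projected term therefore satisfies the same assumptions.

Condition (A) holds because $\Delta_A=\Delta_B=0$ for $S_m$.

For (B) and (D), note that the $n$-th variation of $S^{-1}$ and its radial derivative are $O\big((1+\rho)^{n+1}\prod_i\|u^i\|_\rho\big)$. The $n$-th variations of $\Delta_A$ and $\Delta_B$ then carry the powers $n-1$ and $n$ of $1+\rho$. At small momenta they are controlled by the three derivatives in $\|u\|_\rho$. Consequently

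$$
|T^{(n)}[u^1,\dots,u^n]|\le C(1+\rho)^{n-1}\prod_i\|u^i\|_\rho .
$$

The same bound holds at $S_m+u$ when $(1+\rho)\|u\|_\rho$ is uniformly small. This proves (B), and (D) follows from Taylor's theorem.

For (C), use $\delta S^{-1}=-(i\gamma\cdot p+m)^2u$ and the product rule for divided differences. They put $T'$ in the form of Eq. (6) with bounded coefficients. At large $\rho$ the mass enters these coefficients only through $m/\rho$, so their limits are independent of $m$.

As $p\to0$, all the projected coefficients listed above become rational in $q^2$ and polynomial in $z$. This proves (R).

Finally, Refs. [4,7] insert the mass function $M=B/A$ in some denominators. This amounts to factors such as

$$
\frac{(k^2-p^2)^2}{(k^2-p^2)^2+[M^2(k^2)+M^2(p^2)]^2},\qquad\frac{k^2p^2}{[k^2+M^2(k^2)][p^2+M^2(p^2)]}.
$$

They multiply $\Delta_A$ or $\Delta_B$, so in $T'$ they are evaluated at $M=m$. There they are rational, bounded, and tend to one almost everywhere as $\rho\to\infty$. For $m>0$ their variations are polynomially bounded. Conditions (A)–(C) and (R) are preserved.
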